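# Hardy–Lieb–Thirring inequalities: one short proof with and without magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hardy–Lieb–Thirring inequality for all $0<s<d/2$ and $\gamma>0$. The critical Hardy term is handled by a triangle inequality between neighbouring annuli and by the Cauchy–Schwarz inequality. The proof is the same with and without a magnetic field. It therefore also removes the restriction $s\le 1$ from the magnetic inequality.

## 1. Introduction

For $0<s<d/2$, let
$$\mathcal C_s=4^s\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}$$
be the sharp constant in Hardy's inequality $(-\Delta)^s\ge \mathcal C_s|x|^{-2s}$ on $\mathbb R^d$ [H]. For $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$, let $P=P_A$ be the non-negative square root of $(-i\nabla-A)^2$. Thus $P_0^{2s}=(-\Delta)^s$.

**Theorem.** *Let $d\ge1$, $0<s<d/2$, $\gamma>0$ and $p=\gamma+d/(2s)$. There is a constant $L=L(d,s,\gamma)$ such that, for every $A$ and every real $V$ with $V_+\in L^p$,*
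$$\operatorname{tr}\big(P^{2s}-\mathcal C_s|x|^{-2s}-V\big)_-^\gamma\le L\int_{\mathbb R^d}V_+^p\,dx. \tag{1}$$

### Previous results

Inequality (1) strengthens the Lieb–Thirring inequality [LT], up to the constant. Ekholm and Frank [EF] proved it for $s=1$ and $A=0$. Frank, Lieb and Seiringer [FLS1] proved it for $s\le1$, with magnetic fields, using a Hardy–Sobolev inequality and heat kernel estimates; see also [FLS2].

Frank [F1, Theorem 1.1] proved (1) for $A=0$ and all $0<s<d/2$. For $d\ge2$ and $s\le1$, his theorem also covers arbitrary $A$, with $L$ multiplied by $(e/p)^p\,\Gamma(p+1)$. Later extensions concern Pauli operators [BF] and a weighted bound at $\gamma=0$ [DFLNN], both for $s\le 1$.

Frank's proof is the simplest previous one that I know. It has three parts.

* **(a)** The bound $(-\Delta)^s-\mathcal C_s|x|^{-2s}+1\ge c(-\Delta)^t$ for $t<s$, due to Solovej, Sørensen and Spitzer [SSS] when $d=3$ and $s=1/2$. It is proved by a Schur test with a perturbed weight. The weight is expanded to second order, and the sign of the decisive coefficient comes from a monotonicity lemma for a quotient of Gamma functions.
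* **(b)** The Cwikel–Lieb–Rozenblum (CLR) bound for $(-\Delta)^t$, which is quoted, and an integration over the energy.
* **(c)** A separate theorem transferring the result to magnetic operators. It is needed because (a) is proved in Fourier space.

### What is new

We keep the reduction (b), replace the proof of (a), and dispense with (c).

1. **A simpler proof of the key bound (Lemmas 1 and 2).** There is no perturbed weight, no expansion and no inequality between Gamma functions. The gain comes from the fact that $2^{-\varepsilon}<1$.
2. **One argument for all $A$.** We prove the key bound directly for $P_A$. The proof of the Theorem uses no subordination, Trotter formula, Birman–Schwinger operator or trace comparison.
3. **A stronger conclusion.** Inequality (1) holds with one constant for all $A$ in the whole range $0<s<d/2$. To my knowledge, the magnetic case with $s>1$ is new.

Since $\Gamma(p+1)\ge\int_p^\infty r^pe^{-r}dr\ge (p/e)^p$, the Theorem contains both assertions of [F1, Theorem 1.1]. We make no claim to improve the numerical value of $L$.

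The proof is in Section 3. Section 4 proves the CLR bound by the known method of Rumin, so that this bound need not be quoted either. Appendix A checks that the operator in (1) is well defined. Frank's transfer theorem also compares the *optimal* constants with and without a field. This comparison is not needed for the Theorem, but Appendix B proves it for completeness.

## 2. Two classical facts

We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $D(\cdot)$ for operator domains. The letters $C,c$ denote positive constants that depend only on $d$ and the exponents involved. In particular, they never depend on $A$. Put $g_r(x)=(4\pi r)^{-d/2}e^{-|x|^2/(4r)}$.

**The diamagnetic inequality** [S1]. For $f\in L^2$ and $r>0$,
$$|e^{-rP^2}f|\le g_r*|f|\quad\text{a.e.} \tag{2}$$

**The Riesz composition formula** [LL, §§5.9–5.10]. The kernel of $(-\Delta)^{-s}$ is
$$G(x)=\frac1{\Gamma(s)}\int_0^\infty g_r(x)\,r^{s-1}dr=\frac{\Gamma(d/2-s)}{4^s\pi^{d/2}\Gamma(s)}\,|x|^{2s-d},$$
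and it satisfies
$$\mathcal C_s\,G*|x|^{-d/2-s}=|x|^{-d/2+s}.$$
Equivalently, the positive symmetric kernel
$$k(x,y)=\mathcal C_s^2\,|x|^{-d/2-s}\,G(x-y)\,|y|^{-d/2-s}$$
satisfies
$$\int k(x,y)\,dy=\mathcal C_s|x|^{-d}. \tag{3}$$

## 3. Proof of the Theorem

For $u\in D(P^s)$ put
$$h[u]=\|P^su\|^2-\mathcal C_s\big\||x|^{-s}u\big\|^2 .$$

The first lemma is Hardy's inequality with a remainder. It combines (2) with the ground state representation of the Riesz kernel, for which see [MV] and the earlier Schur test in [KPS].

**Lemma 1.** *Let $u\in D(P^s)$ and $v=|x|^{d/2-s}|u|$. Then $|x|^{-s}u\in L^2$ and*
$$h[u]\ge\frac12\iint k(x,y)\,\big(v(x)-v(y)\big)^2\,dx\,dy .$$

*Proof.* For $f\in L^2$, the spectral theorem and (2) give
$$\|P^{-s}f\|^2=\frac1{\Gamma(s)}\int_0^\infty\langle f,e^{-rP^2}f\rangle\, r^{s-1}dr\le\iint|f(x)|\,G(x-y)\,|f(y)|\,dx\,dy,$$
where the left side means $+\infty$ if $f$ is not in the range of $P^s$.

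For $\delta>0$, take $f=\mathcal C_s|x|^{-2s}u\,1_{|x|>\delta}$ and put $v_\delta=v\,1_{|x|>\delta}$. By (3),
$$\iint k(x,y)\,v_\delta(x)^2\,dx\,dy=\langle f,u\rangle<\infty.$$
Hence
$$\|P^{-s}f\|^2\le\iint k\,v_\delta(x)v_\delta(y)=\langle f,u\rangle-\frac12\iint k\,\big(v_\delta(x)-v_\delta(y)\big)^2 .$$
Inserting this into $2\langle f,u\rangle\le\|P^su\|^2+\|P^{-s}f\|^2$ gives
$$\mathcal C_s\int_{|x|>\delta}\frac{|u|^2}{|x|^{2s}}+\frac12\iint k\,\big(v_\delta(x)-v_\delta(y)\big)^2\le\|P^su\|^2 .$$
Let $\delta\to0$ and use Fatou's lemma. ∎

The lemma holds for every order in $(0,d/2)$ and every translate of $A$. In particular,
$$\mathcal C_\sigma\big\||x-z|^{-\sigma}u\big\|^2\le\|P^\sigma u\|^2\qquad\big(0<\sigma<d/2,\ z\in\mathbb R^d,\ u\in D(P^\sigma)\big). \tag{4}$$

The next lemma is the main step.

**Lemma 2.** *Let $0<\varepsilon<\min\{s,\,d/2-s\}$ and $t=s-\varepsilon$. For all $u\in D(P^s)$ and $\tau>0$,*
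$$\tau^{1-t/s}\,\|P^tu\|^2\le C\big(h[u]+\tau\|u\|^2\big). \tag{5}$$

*Proof.* Replacing $u(x)$ by $\ell^{d/2}u(\ell x)$ and $A(x)$ by $\ell A(\ell x)$, with $\ell^{-2s}=\tau$, we may assume that $\tau=1$.

*Step 1: a bound on $I=\||x|^{-t}u\|$.* By Lemma 1, $I$ is finite, and
$$I^2=\int\big(|x|^{\varepsilon}v(x)\big)^2\,\frac{dx}{|x|^d}.$$
On the set $\Omega=\{(x,y):|x|<1,\ 2|x|<|y|<4|x|\}$ consider the measure
$$d\nu=\frac1{|\mathbb S^{d-1}|\log2}\,\frac{dx\,dy}{|x|^d|y|^d}.$$
Its $x$-marginal is $1_{|x|<1}|x|^{-d}dx$, and its $y$-marginal is at most $|y|^{-d}dy$. Since $|x|$, $|y|$ and $|x-y|$ are comparable on $\Omega$, we also have $d\nu\le Ck(x,y)\,dx\,dy$.

On $\Omega$,
$$|x|^\varepsilon v(x)\le|v(x)-v(y)|+2^{-\varepsilon}|y|^\varepsilon v(y).$$
Taking norms in $L^2(\nu)$ and using Lemma 1, we get
$$I-\|u\|\le\big\|1_{|x|<1}|x|^{-t}u\big\|\le C\,h[u]^{1/2}+2^{-\varepsilon}I .$$
Since $2^{-\varepsilon}<1$, it follows that
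$$I\le C\big(h[u]^{1/2}+\|u\|\big). \tag{6}$$

*Step 2: a bound on $X=\|1_{P>1}P^tu\|$.* Let $\varphi=P^{-2\varepsilon}1_{P>1}u$. By the spectral theorem,
$$\langle P^s\varphi,P^su\rangle=X^2,\qquad h[\varphi]^{1/2}\le\|P^s\varphi\|\le\|P^{s+\varepsilon}\varphi\|=X .$$
The form $h$ is non-negative, so its sesquilinear form obeys the Cauchy–Schwarz inequality. Using this, and (4) with $\sigma=s+\varepsilon$, we obtain
$$X^2=h(\varphi,u)+\mathcal C_s\big\langle|x|^{-s-\varepsilon}\varphi,\ |x|^{-t}u\big\rangle\le X\,h[u]^{1/2}+C\,X\,I .$$
Therefore $\|P^tu\|\le\|u\|+X\le\|u\|+h[u]^{1/2}+CI$, and (6) finishes the proof. ∎

We use the CLR bound in the following form. It is proved in Section 4.

**Lemma 3.** *Let $0<t<d/2$, $q=d/(2t)$ and $U\ge0$. If $\|P^tu\|^2\le\int U|u|^2$ for all $u$ in a subspace of $D(P^t)$ of finite dimension $N$, then $N\le C\int U^q$.*

*Proof of the Theorem.* We conclude as in [F1]. By the variational principle we may assume $V\ge0$. Let $N(\tau)$ be the supremum of the dimensions of the subspaces of $D(P^s)$ on which
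$$h[u]+\tau\|u\|^2<\int V|u|^2\qquad(u\ne0).$$
By the same principle, $N(\tau)$ is the dimension of the spectral subspace below $-\tau$ of the operator in (1).

Fix $t=s-\varepsilon$ as in Lemma 2, with $\varepsilon$ so small that $q=d/(2t)<p$. This is possible because $\gamma>0$. On any subspace counted by $N(2\tau)$, inequality (5) gives
$$\|P^tu\|^2\le C\tau^{t/s-1}\int(V-\tau)_+|u|^2 .$$
Lemma 3 now yields
$$N(2\tau)\le C\,\tau^{d/(2s)-q}\int_{V>\tau}V^q\,dx. \tag{7}$$
The left side of (1) therefore equals
$$\gamma2^\gamma\int_0^\infty N(2\tau)\,\tau^{\gamma-1}d\tau\le C\int V(x)^q\int_0^{V(x)}\tau^{p-q-1}\,d\tau\,dx=\frac C{p-q}\int V^p\,dx .$$
This proves the Theorem. ∎

## 4. Proof of Lemma 3

This is Rumin's argument [Ru1, Ru2], as applied to the CLR bound in [F2]. For $E>0$, let $\Pi_E=1_{P^{2t}\le E}$.

Given $u\in D(P^t)$, put $r=E^{-1/t}$ and $w=e^{rP^2}\Pi_Eu$. Then $\Pi_Eu=e^{-rP^2}w$ and $\|P^tw\|\le e\|P^tu\|$. By (2), Cauchy–Schwarz and (4), for a.e. $z$,
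$$|\Pi_Eu(z)|^2\le\big\||x|^tg_r\big\|^2\,\big\||x-z|^{-t}w\big\|^2\le Cr^{t-d/2}\|P^tu\|^2=CE^{q-1}\|P^tu\|^2. \tag{8}$$

By (4), $P^t$ is injective. So the given subspace has a basis $u_1,\dots,u_N$ for which the vectors $P^tu_j$ are orthonormal. Put $\rho=\sum_j|u_j|^2$.

Apply (8) to $\sum_j a_ju_j$, with $a$ running over a countable dense subset of the unit sphere of $\mathbb C^N$. This gives $\sum_j|\Pi_Eu_j|^2\le CE^{q-1}$ a.e., and hence
$$\sum_j|(1-\Pi_E)u_j|^2\ge\big(\rho/2-CE^{q-1}\big)_+\quad\text{a.e.}$$
By the spectral theorem,
$$N=\sum_j\int_0^\infty\|(1-\Pi_E)u_j\|^2\,dE\ge\int\!\!\int_0^\infty\big(\rho/2-CE^{q-1}\big)_+\,dE\,dx=c\int\rho^{q/(q-1)}dx .$$
The hypothesis and Hölder's inequality now give
$$N\le\int U\rho\le\|U\|_{L^q}\,(N/c)^{1-1/q},$$
which is the claim. ∎

## Appendix A. Definition of the operator

As usual, the operator in (1) is defined by closing its quadratic form. We check that this is legitimate for all $s$ and $A$ when $0\le V\in L^p$. A negative part of $V$ is then added as a non-negative form. The estimates (5) and (7) were proved on $D(P^s)$ without reference to this operator, so we may use them.

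*The form $h$ is closable.* Suppose that $u_n\to0$ in $L^2$ and $h[u_n-u_m]\to0$. Taking $\tau$ large in (5) shows that $\|P^tu_n\|\to0$. For $\varphi\in D(P^{2s})$, inequality (4) then gives
$$h(\varphi,u_n)=\langle P^{2s}\varphi,u_n\rangle-\mathcal C_s\big\langle|x|^{-s-\varepsilon}\varphi,\ |x|^{-t}u_n\big\rangle\to0 .$$
Such $\varphi$ are dense in $D(P^s)$ for the seminorm $h^{1/2}$. Since $(u_n)$ is Cauchy in this seminorm, $h[u_n]\to0$.

*The potential is form bounded.* By (7), $N(2\tau)\le C\tau^{-\gamma}\int V^p$, so $N(\tau)=0$ for large $\tau$. Applied to $2V$, this says that
$$\int V|u|^2\le\tfrac12\big(h[u]+\tau\|u\|^2\big)$$
for some $\tau$. Thus $h[u]-\int V|u|^2$ is bounded below and closable, and $D(P^s)$ is a core for its closure.

If $A=0$ or $s\le1$, then $C_0^\infty$ is a core for $P^s$ (see [S1] for $A\neq0$). So in the cases covered by [F1] we obtain the same operator.

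## Appendix B. Comparison of optimal constants

The following statement and the idea of its proof are due to Frank [F1], building on Rozenblum [Ro]. We give a variant that uses bounded Birman–Schwinger operators. It is not used above.

**Proposition.** *Let $s\le1$. If (1) holds for $A=0$ and all $V$ with some constant $L$, then it holds for every $A$ with the constant $L(e/p)^p\,\Gamma(p+1)$.*

*Proof.* Let $V\ge0$, and write $N_A(\tau,V)$ for $N(\tau)$. We claim that, for $\tau,b>0$ and even $n\geq2$,
$$N_A(\tau,V)\le n(1+b)^n\int_0^\infty\frac{N_0(\tau,\alpha V)}{(\alpha+b)^{n+1}}\,d\alpha. \tag{9}$$
Truncating $V$ and $W=\mathcal C_s|x|^{-2s}$ at height $m$ does not increase the right side. Any finite-dimensional subspace counted on the left is still counted when $m$ is large. So it suffices to prove (9) with $V$ and $W$ truncated. Put
$$T_A=P_A^{2s}-W+\tau+bV\ge\tau,\qquad B_A=V^{1/2}T_A^{-1}V^{1/2}.$$

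Since $s\le1$, Bernstein's theorem shows that $\lambda\mapsto e^{-r\lambda^s}$ is the Laplace transform of a positive measure. Hence (2) and Trotter's formula give $|e^{-rT_A}f|\le e^{-rT_0}|f|$. Integrating in $r$ and iterating, we obtain $|B_A^{n/2}f|\le B_0^{n/2}|f|$. Such pointwise domination implies the corresponding inequality of Hilbert–Schmidt norms [S2, Theorem 2.13]. Thus $\operatorname{tr}B_A^n\le\operatorname{tr}B_0^n$.

By the Birman–Schwinger principle, $N_A(\tau,\alpha V)$ is the rank of the spectral projection $1_{B_A>1/(\alpha+b)}$. The case $\alpha=0$ shows that $B_A\le1/b$. Therefore
$$N_A(\tau,V)\le(1+b)^n\operatorname{tr}B_A^n,\qquad\operatorname{tr}B_0^n=n\int_0^\infty\frac{N_0(\tau,\alpha V)}{(\alpha+b)^{n+1}}\,d\alpha,$$
which proves (9).

Now take $n>p$ and integrate (9) against $\gamma\tau^{\gamma-1}d\tau$. This gives (1) for $A$, with $L$ multiplied by
$$n(1+b)^n\int_0^\infty\frac{\alpha^p\,d\alpha}{(\alpha+b)^{n+1}}=\Big(1+\frac1b\Big)^n\,b^p\,\frac{\Gamma(p+1)\,\Gamma(n-p)}{\Gamma(n)} .$$
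For $b=n/p$ and $n\to\infty$, this factor tends to $(e/p)^p\,\Gamma(p+1)$. ∎
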